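# A short proof of the instantaneous Maxwellian lower bound for the Boltzmann equation in a bounded domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briant proved that solutions of the Boltzmann equation in a convex domain with specular reflection are instantly bounded below by a Maxwellian. The main part of his proof is a study of grazing billiard trajectories. We give a short proof that uses nothing about a reflected trajectory except that its speed is constant. It does not need convexity. We also determine exactly when the bound is uniform as $t\to\infty$, and we obtain a Maxwellian bound for non-cutoff kernels.

## 1. Introduction

### Setting

Let $d\ge2$. Let $\Omega$ be $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, or a bounded connected $C^2$ domain of $\mathbb R^d$ with specular reflection at the boundary. We consider
$$\partial_tf+v\cdot\nabla_xf=Q(f,f)=\iint_{\mathbb R^d\times\mathbb S^{d-1}}\Phi(|v-v_*|)\,b(\cos\theta)\,(f'f'_*-ff_*)\,dv_*\,d\sigma ,$$
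where $v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$, and $\theta$ is the angle between $\sigma$ and $v-v_*$. The kernels are those of Briant [3]:

- For some $\gamma\in(-d,1]$, either $\Phi(z)\asymp z^\gamma$ or $\Phi(z)\asymp\max(1,z)^\gamma$.
- The function $b\ge0$ is continuous for $\theta\in(0,\pi]$ and positive near $\pi/2$. As $\theta\to0$, $b\sin^{d-2}\theta\sim b_0\theta^{-1-\nu}$ with $\nu<2$. The kernel is *cutoff* if $\nu<0$.

The billiard flow $\mathcal T_t$ on $\Omega\times\mathbb R^d$ is defined almost everywhere and preserves Lebesgue measure [5, Ch. 6]. It preserves $|v|$, and it is free motion while the particle stays in $\Omega$. We use nothing else about it.

A *mild solution* on $[0,T)$, $T\le\infty$, is a function $f\ge0$ that is absolutely continuous along almost every trajectory, with derivative $Q(f,f)$. Without cutoff, $Q$ is split as in Section 5. The Duhamel formulas that define solutions in [3] imply this. The hypotheses are as follows.

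- **(H1)** $f$ is continuous on $[0,T)\times\Omega\times\mathbb R^d$, has constant total mass $M>0$, and satisfies $E_f=\sup_{t,x}\int(1+|v|^2)f\,dv<\infty$.
- **(H2)** If $\Phi\asymp z^\gamma$ with $\gamma<0$, then $\sup_{t,x}\|f\|_{L^p_v}<\infty$ for some finite $p>d/(d+\gamma)$.
- **(H3)** If $\nu\ge0$, then $\sup_{t,x}\|f\|_{W^{2,\infty}_v}$ and $\sup_{t,x}\int|v|^{(2+\gamma)^+}f\,dv$ are finite.

Put
$$\kappa=\inf_{0\le t<T}\iint\min\big(f(t,x,v),e^{-|v|^2}\big)\,dx\,dv .$$

**Theorem 1.** *Let $f$ be a mild solution satisfying (H1)–(H3), with or without cutoff, and let $\tau\in(0,T)$. There is $A<\infty$ such that*
$$f(t,x,v)\ge e^{-A(1+|v|^2)}\qquad\text{on }[\tau,T)\times\Omega\times\mathbb R^d\tag{1}$$
*if and only if $\kappa>0$. The constant $A$ depends only on $\tau$, $\Omega$, the kernel, $\kappa$ and the bounds in (H1)–(H3). Moreover, $\kappa>0$ in each of the following cases.*

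- *(a) $T<\infty$.*
- *(b) The kernel is one to which (H2) or (H3) applies. Then $\kappa$ is bounded below in terms of $M$, $\Omega$ and the bounds in (H1)–(H3).*
- *(c) The functions $f(t)$, $0\le t<T$, are equicontinuous on compact subsets of $\Omega\times\mathbb R^d$.*
- *(d) The initial entropy is finite: $f(0)\log^+f(0)\in L^1$.*

If $f$ is continuous up to the non-grazing boundary, as in [3], then (1) extends there.

### Previous results

Carleman [4] and Pulvirenti–Wennberg [12] proved lower bounds for the homogeneous equation. Mouhot [11] treated the torus, assuming that the density is bounded below.

Briant [3] allowed vacuum and convex $C^2$ domains. His Theorem 2.3 gives a Maxwellian bound with cutoff. His Theorem 2.7 gives $C_1e^{-C_2|v|^K}$ without cutoff, for $K>2\log_2\frac4{2-\nu}$, and for $K=2$ if $\nu=0$. The proof covers the domain by local lower bounds, controls the velocity along grazing trajectories, and runs separate inductions for grazing and non-grazing trajectories.

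Su [13] removed convexity in dimension 3 through a quantitative study of boundary charts and zigzag paths. His non-cutoff bound is also weaker than Maxwellian. He, Jiang, Kim, Lee and Park [7] dispensed with continuity for cutoff hard potentials on $\mathbb T^3$. Without cutoff and without boundary, Maxwellian bounds are due to Imbert–Mouhot–Silvestre [9] and Henderson–Snelson–Tarfulea [8].

### What is new

The main novelty is the boundary argument, Step 2 of Section 3. Every point of $\Omega$ lies in an interior ball of fixed radius. The velocities that reach the point along straight lines from deep inside that ball are spread widely enough that *one* collision produces all small velocities. So the gain term is bounded below on a centred velocity ball at every position, and it no longer matters where a trajectory goes.

Lemma 2 and Proposition 3 form a complete proof of Briant's cutoff theorem on any finite time interval. They replace Sections 3–6 of [3] and use no lemma from that paper.

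The later sections add two things. Section 4 makes the constants independent of the modulus of continuity, by applying the same proposition to an infimum of solutions. Section 5 carries the proof over to non-cutoff kernels and gives $K=2$ for every $\nu$. To my knowledge this is new in a domain with boundary. As in Theorems 2.3 and 2.7 of [3], the constants are not explicit.

### Comparison with the wording of [3]

We make explicit two conventions needed for the estimates that [3] quotes from [11]. First, $E_f$ includes the local mass, as in [11]. Otherwise it would not control the collision frequency. Second, without cutoff, $\Phi$ is understood to be regular enough for the cancellation lemma, the first bound in (8) below. The condition $|z\Phi'(z)|\le C\Phi(z)$ suffices.

For hard potentials, [3] lists only $\tau$ and $E_f$ as parameters of the constants. Some further parameter is necessary. On $\mathbb T^d$, take the Maxwellians with density $1$, mean $u$ and temperature $\vartheta$, where $|u|^2+d\vartheta=1$. They are stationary and share the same mass, energy and $E_f$, but they have no common lower bound as $\vartheta\to0$.

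In the proof in [3], the further parameter is the modulus of continuity (Lemma 3.3 there). Uniformity in time is obtained by restarting the argument at time $t-\tau$, which presupposes (c). Thus (a) and (c) cover what that argument establishes, and (b) and (d) go further.

One case allowed by the wording of [3] is settled by neither proof: $T=\infty$ with (b), (c) and (d) all failing. There Theorem 1 reduces the question to whether $\kappa>0$, which I do not decide.

## 2. The spreading estimate

We write $B(v,r)$ for open balls, $B_r=B(0,r)$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. The positive constants $c,C$ may change from line to line.

In Sections 2–4 the kernel is cutoff, so $Q(f,f)=Q^+(f,f)-L[f]f$ with $L[f]=\iint\Phi bf_*\,dv_*\,d\sigma$. We have
$$L[f]\le C_0\langle v\rangle .$$
This follows from (H1), together with (H2) and Hölder's inequality when $\Phi$ is singular.

Fix $\delta_0\in(0,\frac12)$ such that $b$ has a positive lower bound for $|\cos\theta|\le\delta_0$. Substitute $v_*=v-2\varrho\omega$ with $\varrho>0$ and $\omega\in\mathbb S^{d-1}$, so that $\cos\theta=\omega\cdot\sigma$. Since $\Phi(z)\ge c\min(z,z^{-d})$, every $g\ge0$ satisfies
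$$Q^+(g,g)(v)\ge\Gamma g(v):=\int g(v-\varrho\omega+\varrho\sigma)\,g(v-\varrho\omega-\varrho\sigma)\,d\mu ,$$
where $\mu$ is the finite measure
$$d\mu=c_0\min(\varrho^d,\varrho^{-2})\,\mathbf 1_{|\omega\cdot\sigma|<\delta_0}\,d\varrho\,d\omega\,d\sigma$$
and $c_0>0$ depends only on the kernel.

The operator $\Gamma$ is monotone. The two maps $-\varrho\omega\pm\varrho\sigma$ send $\mu$ to the same rotation-invariant measure, whose radial part is absolutely continuous. This measure therefore has a density $j\in L^1(\mathbb R^d)$. In particular, changing $g$ on a null set does not change $\Gamma g$.

The next lemma is a crude form of the spreading property of [4, 12].

**Lemma 2.** *For $r>0$ and $0<\xi\le\frac12$,*
$$\Gamma\mathbf 1_{B(v_0,r)}\ge c\,\xi^{d+1}\min(r^{d+1},r^{-1})\qquad\text{on }B\big(v_0,\sqrt2(1-\xi)r\big).$$
*In particular, $\Gamma\mathbf 1_{B(v_0,r)}\ge c(r)>0$ on $B(v_0,\frac43r)$.*

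*Proof.* Take $v_0=0$ and put $\varrho_0=(1-\xi)r/\sqrt2$. Let $v=|v|e$ with $|e|=1$ and $|v|<2\varrho_0$. Consider the set where
$$0\le\varrho-\varrho_0\le\xi r/8,\qquad|\omega-e|\le\xi/8,\qquad|\omega\cdot\sigma|<\min(\delta_0,\xi/8).$$
Its $\mu$-measure is at least $c\,\xi r\min(r^d,r^{-2})\cdot\xi^{d-1}\cdot\xi$.

On this set, the vectors $(|v|-\varrho_0)\omega\pm\varrho_0\sigma$ have length at most
$$\sqrt2\varrho_0(1+\xi/8)^{1/2}\le(1-\xi/2)r.$$
They differ from $v-\varrho\omega\pm\varrho\sigma$ by at most $(\sqrt2+2)\xi r/8<\xi r/2$. So both points $v-\varrho\omega\pm\varrho\sigma$ lie in $B_r$. ∎

Since speed is conserved, Duhamel's formula gives, for $s<t$ and almost every $z=(x,v)$,
$$f(t,z)\ge e^{-C_0\langle v\rangle(t-s)}\Big[f(s,\mathcal T_{s-t}z)+\int_s^t\Gamma f(t',\mathcal T_{t'-t}z)\,dt'\Big].\tag{2}$$

We call any measurable $f\ge0$ that satisfies (2) a *supersolution*. Inequalities for supersolutions are meant for each time and almost every $(x,v)$. They can be inserted in (2) by Fubini's theorem, because the flow preserves measure.

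## 3. The core of the proof

We say that a function is *positive near* a point if it has a positive lower bound on some neighbourhood of that point.

**Proposition 3.** *Let $f$ be a supersolution on a bounded time interval $I$. Suppose that $f$ is positive near some point $(t_0,x_0,v_0)$, with $t_0$ interior to $I$ and $x_0\in\Omega$. Then for every $\tau>t_0$ there is $A$ such that $f(t)\ge e^{-A(1+|v|^2)}$ for all $t\in I$ with $t\ge\tau$.*

*Proof.* Take $t_0=0$ and $\tau\le T:=\sup I$. All times below belong to $I$.

**Step 1: the interior.** Let $P$ be the open set of points of $\mathring I\times\Omega\times\mathbb R^d$ near which $f$ is positive. The two terms of (2) give two rules.

- (i) If $(t,x,v)\in P$, $0<h<T-t$, and the segment from $x$ to $x+hv$ lies in $\Omega$, then $(t+h,x+hv,v)\in P$. Indeed, nearby segments also lie in $\Omega$.
- (ii) If $\Gamma f$ is positive near a point, then that point belongs to $P$. To see this, use (2) with $t-s$ small.

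Suppose that the fibre $P_{t,x}=\{v:(t,x,v)\in P\}$ contains a closed ball $\bar B(w,r)$. By compactness, $f$ has a positive lower bound on $\mathcal N\times B(w,r)$ for some neighbourhood $\mathcal N$ of $(t,x)$. Lemma 2 and (ii) then give $P_{t,x}\supset B(w,\frac43r)$. By iteration, every fibre is either empty or all of $\mathbb R^d$.

Given $t\in(0,T)$ and $x\in\Omega$, join $x_0$ to $x$ by a polygonal path in $\Omega$ with $N$ edges. Travel along each edge in time $t/N$. By (i), a full fibre at one vertex gives a nonempty, hence full, fibre at the next. Therefore $P\supset(0,T)\times\Omega\times\mathbb R^d$, and $f$ has a positive lower bound on each compact subset of this set.

**Step 2: up to the boundary.** Since $\Omega$ is bounded and $C^2$, it is a countable union of balls $B(y,r)\subset\Omega$ with one common radius $r$. On the torus, take $r=\frac14$. The smaller balls $B(y,\frac45r)$ all lie in one compact set $K\subset\Omega$.

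Put $h=\tau/6$. By Step 1, $f$ has a positive lower bound on $[h,T-h]\times K\times\bar B_{2r/h}$.

Let $t\ge2h$ and $x\in B(y,r)$. If $x-hv\in B(y,\frac45r)$, then $|v|\le2r/h$, and the segment from $x-hv$ to $x$ stays in $B(y,r)$. The first term of (2) gives a constant $a>0$, independent of $t,x,y$, such that
$$f(t,x,\cdot)\ge a\qquad\text{on }B\Big(\frac{x-y}h,\frac{4r}{5h}\Big).$$
By Lemma 2, $\Gamma f(t,x,\cdot)\ge ca^2$ on the concentric ball of radius $\frac{16r}{15h}$. Its centre has norm less than $r/h$, so it contains $B_{r_0}$, where $r_0=\frac r{15h}$. Hence
$$\Gamma f(t)\ge ca^2\qquad\text{on }\Omega\times B_{r_0},\quad t\ge2h .$$

The set $\Omega\times B_{r_0}$ is invariant under the flow. So the second term of (2), with $t-s=h$, gives $a_0\in(0,1]$ such that
$$f(t)\ge a_0\qquad\text{on }\Omega\times B_{r_0},\quad t\ge\tau/2 .$$

**Step 3: large velocities.** Put
$$\tau_n=(1-2^{-n-1})\tau,\qquad\xi_n=2^{-n-2},\qquad r_{n+1}=\sqrt2(1-\xi_n)r_n .$$
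Since $\sum\xi_n=\frac12$, we have $\frac12r_02^{n/2}\le r_n\le r_02^{n/2}$.

Suppose that $f(t)\ge a_n$ on $\Omega\times B_{r_n}$ for $t\ge\tau_n$. Apply Lemma 2, and then (2) over a time $h_n=\tau_{n+1}-\tau_n=2^{-n-2}\tau$. For $t\ge\tau_{n+1}$ we obtain, on $\Omega\times B_{r_{n+1}}$,
$$f(t)\ge c\,h_ne^{-C_0\langle r_{n+1}\rangle h_n}\,\xi_n^{d+1}\min(r_n^{d+1},r_n^{-1})\,a_n^2 .$$
So, with $C$ independent of $n$, we may take
$$a_{n+1}=e^{-C(n+1)}a_n^2.\tag{3}$$
Taking logarithms and summing gives $2^{-n}\log a_n\ge\log a_0-2C=:-A_0$.

Given $v$, let $n$ be least with $|v|<\frac12r_02^{n/2}$. Then $2^n\le1+8|v|^2/r_0^2$. For $t\ge\tau$ it follows that
$$f(t,x,v)\ge a_n\ge e^{-A_0(1+8|v|^2/r_0^2)}.\qquad∎$$

A solution satisfying (H1) is positive near some point at time $\tau/2$, by continuity and $M>0$. **This already proves (1) for all cutoff kernels when $T<\infty$.**

Step 3 is the iteration of [12, 11]. The aim of reaching a centred ball comes from [3], and polygonal paths are also used in [13].

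## 4. Uniform constants

**Proposition 4.** *Given $\tau,\kappa>0$, there is $A=A(\tau,\kappa,\Omega,\mu,C_0)$ such that every supersolution on $[0,\tau]$ with $\iint\min(f(0),e^{-|v|^2})\ge\kappa$ satisfies $f(\tau)\ge e^{-A(1+|v|^2)}$.*

Applied to $f(t-\tau+\cdot)$, this proves (1) for cutoff kernels whenever $\kappa>0$, with the stated dependence.

The proof uses the fact that *a countable infimum of supersolutions is a supersolution*, since (2) is monotone in $f$. We must show that a suitable infimum is nonzero, and that Proposition 3 applies to it although it need not be continuous.

**A free minorant.** This construction is local. On the torus, carry it out in the open unit cube.

Choose a compact $K\subset\Omega$ and $R$ such that $e^{-|v|^2}$ has integral at most $\kappa/2$ outside $K\times B_R$. Choose $0<h<\tau/4$ with $8hR<\operatorname{dist}(K,\partial\Omega)$. For $0\le s\le h$, put
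$$g(s,x,v)=\big(\min(f(0),1)\,\mathbf 1_{K\times B_R}\big)(x-sv,v).$$
Then $0\le g\le1$ and $\iint g(s)\ge\kappa/2$. By (2), $f\ge cg$.

The function $\Gamma g$ vanishes unless $\operatorname{dist}(x,K)\le hR$ and $|v|\le2R$. Trajectories starting from such points meet no boundary within time $3h$. So (2) gives
$$f(t,x,v)\ge c\int_0^h\Gamma g\big(s,x-(t-s)v,v\big)\,ds,\qquad h\le t\le3h.\tag{4}$$

We also have, with $c_1$ independent of $f$,
$$\iint\Gamma g(s)\,dx\,dv\ge c_1>0.\tag{5}$$
Indeed, $\int\Gamma g\,dv=\iint w(|v-v_*|)\,gg_*\,dv\,dv_*$, where $w$ is continuous and positive on $(0,\infty)$. Let $\rho=\int g\,dv$, and choose $\delta$ with $|B_\delta|=\kappa/(4|\Omega|)$. Discarding the pairs with $|v-v_*|<\delta$ gives $\int\Gamma g\,dv\ge c\rho(\rho-|B_\delta|)$. By Cauchy–Schwarz, $\int\rho(\rho-|B_\delta|)\,dx\ge\kappa^2/(8|\Omega|)$.

**Lemma 5.** *A supersolution on $[0,\tau]$ for which $f(0)$ is not almost everywhere zero is positive near some point of $(0,\tau)\times\Omega\times\mathbb R^d$.*

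*Proof.* We first note a continuity property. Suppose that $0\le u_n\le1$, $u_n\to u$ in $L^1(\mathbb R^d)$ and $v_n\to v$. Then $u_n(v_n+\cdot)\to u(v+\cdot)$ in $L^1$, so by dominated convergence
$$|\Gamma u_n(v_n)-\Gamma u(v)|\le2\int|u_n(v_n+\zeta)-u(v+\zeta)|\,j(\zeta)\,d\zeta\to0.\tag{6}$$

The construction above applies with some $\kappa>0$. By (6), $\Gamma g$ is continuous in $v$. There are only countably many rational balls. So (5) yields a ball $V$, a number $q>0$ and a set $Z\subset[0,h]\times\Omega$ of positive measure such that $\Gamma g\ge q$ on $Z\times V$.

By (4), $f\ge c\tilde g$ for $2h<t<3h$, where
$$\tilde g(t,x,v)=\mathbf 1_V(v)\,\frac1h\int_0^h\mathbf 1_Z\big(s,x-(t-s)v\big)\,ds .$$
Translations and dilations act continuously on $L^1$. Hence $(t,x)\mapsto\tilde g(t,x,\cdot)$ is continuous into $L^1(\mathbb R^d)$, and by (6), $\Gamma\tilde g$ is continuous in $(t,x,v)$. It is not identically zero, because $\iint\tilde g(t)=|V||Z|/h>0$. So $\Gamma f$ is positive near some point, and rule (ii) applies. ∎

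The next lemma is an elementary case of the compactness of the gain term [10, 2], combined with the averaging argument of [6].

**Lemma 6.** *For fixed $K,R,h$, the functions $F(x,v)=\int_0^h\Gamma g(h-s,x-sv,v)\,ds$ form a precompact subset of $L^2(\mathbb R^{2d})$.*

*Proof.* They are uniformly bounded and supported in one bounded set. By the Riesz–Kolmogorov criterion, it suffices to show that their Fourier transforms have uniformly small $L^2$ tails.

Write $d\mu=\mathbf 1_{|\omega\cdot\sigma|<\delta_0}\,d\omega\,d\mu_1(\varrho,\sigma)$, and put
$$p_{s,\varrho,\sigma}(x,v)=g(h-s,x,v+\varrho\sigma)\,g(h-s,x,v-\varrho\sigma),\qquad e_\sigma(\zeta)=\int_{|\omega\cdot\sigma|<\delta_0}e^{-i\omega\cdot\zeta}\,d\omega .$$
Then
$$\hat F(k,\eta)=\int_0^h\!\!\int\hat p_{s,\varrho,\sigma}(k,\eta+sk)\,e_\sigma\big(\varrho(\eta+sk)\big)\,d\mu_1\,ds .$$
The functions $p_{s,\varrho,\sigma}$ are bounded in $L^2$, and $\mu_1$ is finite. So Cauchy–Schwarz and Plancherel give
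$$|\hat F(k,\eta)|^2\le H(k,\eta)\int_0^hE(\eta+sk)\,ds,\qquad\|H\|_{L^1}\le C,\qquad E(\zeta)=\int|e_\sigma(\varrho\zeta)|^2\,d\mu_1 .$$

The Fourier transform of an integrable density on $\mathbb S^{d-1}$ tends to $0$ at infinity. This holds for smooth densities by stationary phase, and in general by approximation. Hence $E$ is bounded and tends to $0$ at infinity.

For each $N$, the set $\{s\in[0,h]:|\eta+sk|\le N\}$ has length at most $2N/|k|$, and it is empty if $|\eta|>N+h|k|$. Therefore $\int_0^hE(\eta+sk)\,ds\to0$ as $|(k,\eta)|\to\infty$. ∎

*Proof of Proposition 4.* Otherwise, for each $n$ some supersolution $f_n$ satisfies the hypothesis and violates the conclusion with $A=n$. Let $F_n$ be the corresponding function in Lemma 6. By (4), $f_n(h)\ge cF_n$.

Pass to a subsequence along which $F_n\to F$ in $L^2$ and almost everywhere. By (5), $\iint F>0$. Hence, for some $N$, $\inf_{n\ge N}F_n>0$ on a set of positive measure.

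Then $\underline f=\inf_{n\ge N}f_n$ is a supersolution on $[h,\tau]$ with $\underline f(h)\ne0$. Lemma 5 and Proposition 3 give a single $A$ such that
$$f_n(\tau)\ge\underline f(\tau)\ge e^{-A(1+|v|^2)}$$
for all $n\ge N$ in the subsequence. This is a contradiction once $n\ge A$. ∎

## 5. Non-cutoff kernels

Let $0\le\nu<2$. For $0<\varepsilon<\pi/4$, mild solutions are defined in [11, 3] through the splitting
$$Q(f,f)=Q^+_\varepsilon(f,f)+Q^1_\varepsilon(f,f)-L_\varepsilon f,$$
whose sum does not depend on $\varepsilon$. Here $Q^+_\varepsilon(f,f)\ge\Gamma f$ is the gain term restricted to $\theta\ge\varepsilon$, and
$$Q^1_\varepsilon(f,u)=\iint_{\theta<\varepsilon}\Phi b\,f'_*\,(u'-u),\qquad L_\varepsilon=\iint_{\theta\ge\varepsilon}\Phi b\,f_*+\iint_{\theta<\varepsilon}\Phi b\,(f_*-f'_*),$$
with principal values at $\theta=0$.

We recall two standard bounds [1], [11, Corollary 2.2 and Lemma 2.5], with their derivation. Since $|v'_*-v|=|v_*-v|\cos\frac\theta2$, polar coordinates about $v$ give, for $G,g\ge0$,
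$$\iint G(|v-v_*|,\theta)\,g'_*\,dv_*\,d\sigma=\iint G\Big(\frac{|v-v_*|}{\cos\frac\theta2},\theta\Big)\frac{g_*}{\cos^d\frac\theta2}\,dv_*\,d\sigma.\tag{7}$$
By (7) and the regularity of $\Phi$, the second integrand in $L_\varepsilon$ may be replaced by $O(\theta^2)\,\Phi bf_*$.

In the variables of Section 2, exchanging $\omega$ and $\sigma$ fixes $v'_*$ and reverses $v'-v$. So in $Q^1_\varepsilon$ we may replace $u'-u$ by a symmetric second difference, which is $O(\|u\|_{W^{2,\infty}}|v-v_*|^2\theta^2)$. With (7) and (H1)–(H3), these two observations give
$$|L_\varepsilon|\le C\varepsilon^{-2}\langle v\rangle,\qquad|Q^1_\varepsilon(f,u)|\le C\varepsilon^{2-\nu}\langle v\rangle^3\|u\|_{W^{2,\infty}}.\tag{8}$$

We replace (2) by a barrier lemma, in the spirit of [9, 8]. Let $h\le1$; the origin of time is arbitrary. Consider smooth functions $\psi:[0,h]\times U\times\mathbb R^d\to[0,1]$ of two types:

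- *radial:* $U=\Omega$, and $\psi$ depends only on $|v|$;
- *straight:* $U\subset\Omega$ is a Euclidean ball, and $\psi=\psi_0(x-tv,v)$ with $\psi_0\in C_c^\infty(U\times\mathbb R^d)$.

In both cases, the backward trajectory from a point where $\psi>0$ stays in $U$, apart from reflection instants, and $\psi$ is constant along it.

**Lemma 7.** *Suppose that $\psi=0$ for $|v|\ge R$ and that $\|\psi\|_{W^{2,\infty}_v}\le N$, where $R,N\ge1$. Let $a,q\ge0$. If $f(0)\ge a\psi(0)$, and $\Gamma f\ge q\psi$ on $[0,h]\times U\times\mathbb R^d$, then*
$$f(h)\ge\tfrac12e^{-\Lambda h}(a+qh)\quad\text{where }\psi(h)=1,\qquad\text{with }\Lambda=CR\,(NR^3)^{2/(2-\nu)} .$$

*Proof.* Take $\varepsilon=c(NR^3)^{-1/(2-\nu)}$. By (8), $|Q^1_\varepsilon(f,\psi)|\le\frac12$ and $L_\varepsilon\le\Lambda$ for $|v|\le R$. For $\delta>0$, put
$$u=e^{\Lambda t}f-(a+qt)\big(\psi-\tfrac t2\big)+\delta t .$$
This function is bounded in $W^{2,\infty}_v$. It is nonnegative at $t=0$ and wherever $\psi=0$. Along trajectories in $\{\psi>0\}$,
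$$\dot u\ge e^{\Lambda t}\big(q\psi+Q^1_\varepsilon(f,f)\big)-q\psi+\tfrac12(a+qt)+\delta\ge Q^1_\varepsilon(f,u)+\delta .$$

Let $m$ be the infimum of $u$ over $[0,h]\times U\times\mathbb R^d$, and suppose that $m<0$. By (8), choose $\varepsilon'<\varepsilon$ such that $|Q^1_{\varepsilon'}(f,u)|\le\delta$ for $|v|\le R$. Then
$$\dot u\ge\iint_{\varepsilon'\le\theta<\varepsilon}\Phi b\,f'_*\,(u'-u)\ge-\lambda(u-m),$$
where $\lambda<\infty$ bounds $\iint_{\varepsilon'\le\theta<\varepsilon}\Phi bf'_*=L_{\varepsilon'}-L_\varepsilon$ for $|v|\le R$.

Integrating from time $0$ gives $u-m\ge e^{-\lambda}|m|$ on $\{\psi>0\}$, first almost everywhere and then everywhere by continuity. The same bound holds on $\{\psi=0\}$. This contradicts the definition of $m$. So $u\ge0$, and we let $\delta\to0$. ∎

**Proposition 3 without cutoff.** Let $|I|\le1$. We replace each use of (2) by Lemma 7.

- *Rule (i).* Cut the segment into pieces that lie in balls $U\subset\Omega$. On each piece, use $q=0$ and a straight $\psi$, with $\psi_0$ a small bump equal to $1$ near the starting point.
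- *Rule (ii).* Use such a bump with $a=0$ and $h$ small.
- *First use in Step 2.* Take $U=B(y,r)$ and $q=0$. Take $\psi_0=1$ on $B(y,\frac45r)\times B_{2r/h}$, supported in $B(y,\frac9{10}r)\times B_{3r/h}$, and of the same shape for every $y$. All these supports lie in one compact set, to which Step 1 applies.
- *Second use in Step 2.* Take $a=0$ and a radial $\psi$, and halve $r_0$.
- *Step 3.* Apply Lemma 2 with $\xi_n/2$. Take $a=0$ and a radial $\psi$ that equals $1$ on $B_{r_{n+1}}$ and is supported in the ball of radius $\sqrt2(1-\xi_n/2)r_n$. The two radii differ by at least $c2^{-n/2}$. So $N\le C2^n$, $R\le C2^{n/2}$ and $\Lambda\le e^{C(n+1)}$. Using the time $\min(h_n,1/\Lambda)$ gives (3) again.

Thus Proposition 3 holds for every function for which the implication in Lemma 7 holds. This property passes to countable infima of solutions with common bounds.

**Proposition 4 without cutoff.** We prove it for solutions with common bounds (H1)–(H3). To obtain (1) it suffices to treat $\tau\le1$.

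Take a violating sequence $f_n$, and take $K,R$ as in Section 4. There are $a>0$ and points $(x_n,v_n)\in K\times\bar B_R$ with $f_n(0,x_n,v_n)\ge a$. Pass to a subsequence along which these points converge to $(x_0,v_0)$.

The $f_n$ are uniformly Lipschitz in $v$. By (8) with a fixed $\varepsilon$, they satisfy $\dot f_n\ge-C$ along trajectories of speed at most $R+1$. By continuity, the integrated form of this inequality holds on every such segment in $\Omega$.

Fix a small $t_0>0$. For $(t,x,v)$ near $(t_0,x_0+t_0v_0,v_0)$ and $n$ large, put $w=(x-x_n)/t$. Comparing the values of $f_n$ at $(t,x,v)$, $(t,x,w)$, $(0,x_n,w)$ and $(0,x_n,v_n)$ gives
$$f_n(t,x,v)\ge a-C\big(|v-w|+t+|w-v_n|\big)\ge a/2 .$$
So, for some $N$, $\inf_{n\ge N}f_n$ is positive near a point. Proposition 3 gives a contradiction as before. This proves (1) without cutoff whenever $\kappa>0$.

## 6. The criteria for $\kappa>0$

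**Case (b).** Suppose that $\sup_t\iint f\log^+f<\infty$. Choose $N\ge1$ such that $\{f>N\}$ carries mass at most $M/2$ at every time, and put $R^2=4|\Omega|E_f/M$. Then $\{f\le N,\ |v|\le R\}$ carries mass at least $M/4$. Hence
$$\kappa\ge Me^{-R^2}/(4N).$$
Both (H2) and (H3) bound $\iint f\log^+f$, which proves (b). From now on we may assume cutoff.

**Case (a) and the converse.** By (2) and invariance of the measure,
$$\iint\min\big(f(t),e^{-|v|^2}\big)\ge\iint e^{-C_0\langle v\rangle t}\min\big(f(0),e^{-|v|^2}\big)>0 .$$
This proves (a). Used on $[0,\tau]$, it also shows that (1) implies $\kappa>0$.

**Case (c).** Since $E_f<\infty$, half of the mass always lies in one fixed compact subset of $\Omega\times\mathbb R^d$. So $f(t)\ge c$ at some point of this set. By equicontinuity, $f(t)\ge c/2$ on a ball of fixed radius around that point.

**Case (d).** We have
$$f\log^+(1/f)\le|v|f+e^{-|v|}.\tag{9}$$
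By (9) and the argument for (b), it suffices to know that $\iint f\log f$ never exceeds its initial value. This is the $H$-theorem. For completeness, we verify it for mild solutions.

For $N\ge1$, let $\beta_N(y)=y\log y$ for $y\le N$, continued by its tangent line for $y>N$. Put
$$g=\min(f,N),\qquad u=f-g,\qquad\ell=\log(N/g)\ge0 .$$
Then $\beta_N'(f)=1+\log N-\ell$ and $u\ell=0$. By Proposition 3, $f>0$ for $t>0$. By (9), $f\ell L[f]$ is integrable, so the following integrals are well defined.

Expand $f=g+u$ and drop nonnegative terms:
$$\int Q(f,f)\,\ell\,dv=\frac12\iiint\Phi b\,ff_*(\ell'+\ell'_*-\ell-\ell_*)\ge\frac12\iiint\Phi b\,gg_*\log\frac{gg_*}{g'g'_*}+\iiint\Phi b\,u\,g_*\log\frac{g_*}{g'_*}.$$
The first term on the right is nonnegative, because $y\log(y/y')\ge y-y'$ and $\int Q(g,g)\,dv=0$.

For the second term, put $\alpha=\cos^{d+1}\frac\theta2$. The same elementary inequality gives
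$$g_*\log(g_*/g'_*)\ge g_*\log\alpha-\alpha g'_* .$$
Now $\int b\,|\log\alpha|\,d\sigma<\infty$, and $\Phi(\lambda z)\le C\lambda\Phi(z)$ for $\lambda\ge1$. So by (7), the second term is at least $-C\int uL[g]\,dv$.

Integrate the derivative of $\beta_N(f)$ along trajectories, and use $\int Q(f,f)\,dv=0$. This gives
$$\iint\beta_N(f(t))\le\iint\beta_N(f(0))+C\int_0^t\!\!\iint(f-N)^+\langle v\rangle .$$
As $N\to\infty$, the last term tends to $0$ by dominated convergence, and $\beta_N(y)$ increases to $y\log y$. This proves (d) and completes the proof of Theorem 1. ∎
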